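\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\hX}{\widehat{\mathrm{X}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Cross-sections, nacs and K\"ahler criteria]{Cross-sections and K\"ahler criteria for normal almost contact structures and locally free actions}
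\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, with no additional hypothesis, which of the complex manifolds constructed by Manjar\'{\i}n from normal almost contact structures (nacs) are K\"ahlerian and which belong to Fujiki's class $\cC$. More generally, a compact complex manifold with a locally free holomorphic $\C^r$-action is K\"ahlerian (resp.\ in $\cC$) if and only if the action has a cross-section which is K\"ahlerian (resp.\ in $\cC$) and has finite monodromy. This settles a problem on suspensions left open by Amor\'os, Manjar\'{\i}n and Nicolau. When the manifold is only tamed by a symplectic form we still obtain a tamed cross-section with finite monodromy. It follows that the Streets--Tian conjecture holds for every threefold carrying a non-zero holomorphic vector field.
\end{abstract}

\maketitle

\section{Introduction}

Hopf and Calabi--Eckmann manifolds carry holomorphic vector fields without zeros, and so do complex tori. On a compact K\"ahler manifold such a field is never annihilated by all the holomorphic 1-forms, by a theorem of J.~Carrell and D.~Lieberman \cite{CL}. In \cite{Man} M.~Manjar\'{\i}n placed these examples in three families built from manifolds with a normal almost contact structure (nacs): (\textbf{A}) products, (\textbf{B}) circle bundles and (\textbf{C}) suspensions by an automorphism $f$. She proved that a compact K\"ahler manifold with a non-vanishing holomorphic vector field lies in the third family and has a small deformation which is a suspension over an elliptic curve. She also showed that a member of these families can be K\"ahlerian only if the Euler class of the nacs vanishes. Her necessary and sufficient conditions, apart from those for double suspensions, assume that the flows are isometric. In case \textbf{C} they also assume that the CR-structure is Levi-flat and that $f$ acts trivially on $H^1$.

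Later J.~Amor\'os, M.~Manjar\'{\i}n and M.~Nicolau \cite{AMN} studied compact K\"ahler manifolds with a locally free $\C^r$-action. They proved that their tangential deformations are K\"ahlerian and that arbitrarily small ones are suspensions over tori. They left open both the characterization of the suspensions lying in Fujiki's class $\cC$ and the extension of their suspension theorem to that class (cf.\ the introduction and Remark 2.5 of \cite{AMN}). For holomorphic submersions, A.~Blanchard's K\"ahler criterion \cite{Bla} has been generalized by C.~Li \cite{CLi}. He applied it to certain submersions with K\"ahler base and fibres, proving for them the Streets--Tian conjecture \cite{ST} that a compact complex manifold tamed by a symplectic form is K\"ahlerian. This conjecture holds for surfaces \cite{LZ,ST} and in the class $\cC$ \cite{Chi}, and it is open in dimension three (see \cite{CC} for the known cases).

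In the second section we consider a compact complex manifold $\X$ with a locally free holomorphic $\C^r$-action and its \emph{cross-sections}, that is, the fibres of smooth fibrations over a real torus which are transverse to the orbits. A cross-section $\N$ is a complex manifold, although in general not a complex submanifold of $\X$. We say that it has finite monodromy if the monodromy group of the fibration on $H^2(\N,\R)$ is finite. We also show that on a tamed manifold the action agrees with that of a subgroup of a compact torus on the support of every invariant measure. This fact replaces the hypothesis that the flows are isometric.

The third section contains the main results. We prove that $\X$ is K\"ahlerian if and only if it has a K\"ahler cross-section with finite monodromy, and we give an equivalent condition in terms of closed forms (theorem \ref{thm:main}). The criterion by cross-sections holds for the class $\cC$ too (theorem \ref{thm:fujiki}), which answers the two questions above. We then solve the K\"ahler problem for the three families (theorem \ref{thm:ABC}). Call a compact manifold $\M$ with a nacs \emph{of K\"ahler type} if its flow has a K\"ahler cross-section with finite monodromy. These nacs are classified in theorem \ref{thm:nacs}. A product is K\"ahlerian exactly when both factors are of K\"ahler type, a circle bundle exactly when it is flat and its base is of K\"ahler type, and a suspension exactly when $\M$ is of K\"ahler type and $f$ has finite order on $H^2(\M,\R)$. Finally we show that a tamed $\X$ has a tamed cross-section with finite monodromy (theorem \ref{thm:tamed}). Hence the Streets--Tian conjecture holds when $\dim_\C\X\leq r+2$, and we extend this to all threefolds with a non-zero holomorphic vector field.

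All manifolds are connected, and forms and maps are smooth unless otherwise stated.

\section{Cross-sections of locally free actions}

\subsection{Pluriharmonic forms and potentials}

We denote complex structures by $J$ and set $d^cu=-du\circ J$. A real vector field is called holomorphic if its flow is. A real 2-form $\Psi$ is \emph{positive} on a set of tangent vectors if $\Psi(Z,JZ)>0$ for every $Z\neq0$ in that set. A complex manifold is \emph{tamed} if it carries a closed 2-form which is positive on all tangent vectors. Such a form is a K\"ahler form when it is of type $(1,1)$. The \emph{class $\cC$} consists of the compact complex manifolds bimeromorphic to K\"ahler manifolds. Equivalently, they are those carrying a \emph{big} class, i.e.\ the class of a K\"ahler current \cite{DP}.

A 1-form $a$ with values in a Euclidean vector space is \emph{pluriharmonic} if $a$ and $a\circ J$ are closed. Its components $a_j$ in an orthonormal basis are then real parts of closed holomorphic forms. Thus on a compact manifold $a(\xi)$ is constant and $L_\xi a=0$ for every holomorphic vector field $\xi$. Manifolds in $\cC$ satisfy the $\partial\bar\partial$-lemma, so each of their classes of degree one has a pluriharmonic representative. We set
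$$\Theta_a=-\sum_j a_j\wedge(a_j\circ J),\qquad E_a=\ker a\cap\ker(a\circ J).$$
The form $\Theta_a$ is closed and of type $(1,1)$, and $\Theta_a(Z,JZ)=|a(Z)|^2+|a(JZ)|^2$.

\begin{lem}\label{lem:pos}
Let $\Y$ be a complex manifold.
\begin{enumerate}[\bf (a)]
\item If $\Y$ is compact, $a$ is pluriharmonic and $\Psi$ is positive on $E_a$, then $\Psi+c\,\Theta_a$ is positive on $T\Y$ for large $c$.
\item Let $z:\Y\to W$ be a map to a vector space such that $dz$ is pluriharmonic, and let $G$ be a function on $\Y\times W$. For $Z\in E_{dz}$ at a point $y$ we have
$$dd^c\big[G(\cdot,z(\cdot))\big](Z,JZ)=dd^c\big[G(\cdot,z(y))\big](Z,JZ).$$
\end{enumerate}
\end{lem}

\begin{proof}
The unit vectors with $\Psi(Z,JZ)\leq0$ form a compact set on which $\Theta_a(Z,JZ)>0$, which gives (a). For (b) apply the chain rule: each additional term has a factor $dz(Z)$, $dz(JZ)$ or $dd^cz$.
\end{proof}

\begin{lem}\label{lem:cocycle}
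Let $\Gamma$ be a lattice or a vector group acting smoothly by automorphisms on a compact K\"ahler manifold $(\Y,\kappa)$ and preserving $[\kappa]$. There are functions $u_a$, depending smoothly on $a\in\Gamma$, such that
$$a^*\kappa=\kappa+dd^cu_a,\qquad u_{a+b}=u_a+u_b\circ a.$$
\end{lem}

\begin{proof}
As $\Gamma$ is abelian it preserves a probability measure $\mu$. By the $\partial\bar\partial$-lemma the first equation has a unique solution with $\int u_a\,d\mu=0$, and the Green operator shows that it is smooth in $a$. The two sides of the second equation have the same $dd^c$ and the same integral.
\end{proof}

\subsection{Cross-sections}\label{sec:cross}

From now on $V$ is a Hermitian vector space of complex dimension $r\geq 1$. Unless otherwise stated, $\X$ is a compact complex manifold with a locally free holomorphic action $\{\varphi_\xi\}_{\xi\in V}$. We identify $\xi\in V$ with the real vector field that it generates, so that $J\xi=\ii\xi$.

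A \emph{flat connection} is a closed complex linear $V$-valued 1-form $\alpha$ on $\X$ with $\alpha(\xi)=\xi$ for all $\xi\in V$. Its kernel defines a $V$-invariant holomorphic foliation complementary to the orbits. On a manifold in $\cC$ a holomorphic vector field annihilated by all holomorphic 1-forms has a zero (\cite{CL} in the K\"ahler case, \cite{Fuj} in general). Therefore a flat connection exists whenever $\X\in\cC$.

\begin{defn}
A \emph{cross-section} is a fibre $\N$ of a submersion $p:\X\to\R^{2r}/\Lambda$, where $\Lambda$ is a lattice, whose fibres are connected and transverse to the orbits. The map $p$ is regarded as part of the data.
\end{defn}

Let $\gamma$ be a closed $\R^{2r}$-valued 1-form which is invertible on each tangent space to an orbit, for instance a flat connection. Following D.~Tischler \cite{Tis}, approximate $\gamma$ by a closed form with rational periods. No non-trivial combination of its components has a zero, so none is exact and the periods form a lattice $\Lambda$. Integration gives a submersion $p$ onto $\R^{2r}/\Lambda$, whose fibres are connected because $\pi_1(\X)\to\Lambda$ is onto. Hence \emph{there are cross-sections with $dp$ arbitrarily close to $\gamma$}.

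Given a cross-section, let $\hX\to\X$ be the associated covering with group $\Lambda$ and let $\hat p:\hX\to\R^{2r}$ be the lift of $p$. The action lifts to $\hX$ and commutes with $\Lambda$. Since the fibres are compact and transverse to the orbits, $\hat p$ restricts on each orbit to a covering of $\R^{2r}$, hence to a diffeomorphism. So $V$ acts freely on $\hX$ and each orbit meets $\N$ exactly once. In this way $\N=\hX/V$ becomes a compact complex manifold, $q:\hX\to\N$ is a holomorphic principal $V$-bundle, and $\Lambda$ acts on $\N$ through the \emph{holonomy} $h:\Lambda\to\Aut(\N)$.

\begin{defn}
We say that $\N$, or $h$, has \emph{finite monodromy} if $h(\Lambda)$ acts on $H^2(\N,\R)$ through a finite group.
\end{defn}

\subsection{Twisted suspensions}

Let $\N$ be a compact complex manifold, $\Lambda\subset V$ a lattice, $h:\Lambda\to\Aut(\N)$ a homomorphism and $\beta$ a closed $h$-invariant $V$-valued $(0,1)$-form on $\N$. Denote by $q$ and $z$ the projections of $\N\times V$. We give this product the complex structure for which $q$ is holomorphic and $dz+\beta$ is complex linear. It is integrable, since $\beta=d\psi$ locally and then $(q,z+\psi)$ is a local biholomorphism onto the usual product. Note that $dz$ is pluriharmonic.

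\begin{defn}
The \emph{twisted suspension} of $\N$ by $(h,\beta)$ is the quotient of this complex manifold by the action $\lambda(x,z)=(h(\lambda)x,z+\lambda)$ of $\Lambda$, with $V$ acting by translations.
\end{defn}

For $\beta=0$ this is the usual suspension over the torus $V/\Lambda$, and in general it is a tangential deformation of it in the sense of \cite{AMN}.

\begin{prop}\label{prop:normal}
Let $\N$ be a cross-section of $\X$. Assume that every class in $H^1(\X,\R)$ has a pluriharmonic representative, or that $\N\in\cC$. Then there is a map $z:\hX\to V$ such that $z\circ\varphi_\xi=z+\xi$ and $dz$ is pluriharmonic and $\Lambda$-invariant. It identifies $\X$ with a twisted suspension of $\N$ by its holonomy.
\end{prop}

\begin{proof}
In the first case choose $F:\X\to\R^{2r}$ so that $P=\hat p+F$ has pluriharmonic differential. Then $dP(\xi)=B\xi$ for a constant linear map $B$, so $P\circ\varphi_\xi=P+B\xi$. As $\hat p$ maps an orbit onto $\R^{2r}$ and $F$ is bounded, $B$ is invertible. Set $z=B^{-1}P$.

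In the second case take any smooth $z_0$ with $z_0\circ\varphi_\xi=z_0+\xi$. The form $\bar\partial z_0$ is $V$-invariant and vanishes on the orbits, so it equals $q^*a$ with $\bar\partial a=0$. The $(1,1)$-form $\partial a=da$ is exact, hence equal to $\partial\bar\partial u$ for some $u:\N\to V$. Then $z=z_0-u\circ q$ has pluriharmonic differential. For $\lambda\in\Lambda$ the map $z\circ\lambda-z$ descends to a pluriharmonic map on $\N$, so it is constant.

In both cases $(q,z):\hX\to\N\times V$ is a diffeomorphism. Since $\Lambda$ acts freely, properly and cocompactly and $\N$ is compact, $\lambda\mapsto z\circ\lambda-z$ embeds $\Lambda$ as a lattice in $V$. Finally $-\bar\partial z$ is closed, $\Lambda$-invariant and zero on the orbits. It is therefore the pull-back of a form $\beta$ as above, and $dz+\beta=\partial z$ is complex linear.
\end{proof}

\subsection{Automorphisms of tamed manifolds}

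A subset of a compact complex space is \emph{constructible} if it is a finite Boolean combination of closed analytic subsets. Such a set has finitely many connected components, all constructible, and contains a dense open subset of its closure, which is analytic. Constructible sets are stable under projections, so any set defined from them by a first order formula is constructible (cf.\ \cite[Fact 2.9]{PS}). The next lemma is the cycle space argument of A.~Fujiki and D.~Lieberman \cite{Fuj,Lie}, which only needs a taming form.

\begin{lem}\label{lem:H}
Let $\Y$ be a compact complex manifold tamed by $\Omega$ and $\Gamma\subset\Aut(\Y)$ an abelian group preserving $[\Omega]$. A subgroup of finite index of $\Gamma$ lies in a closed connected abelian complex subgroup $H$ of $\Aut(\Y)$ with the following properties: $H$ is a constructible subset of a compact complex space, and the graphs of its multiplication and of its action on $\Y$ are constructible.
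\end{lem}

\begin{proof}
Let $n=\dim_\C\Y$ and $\Omega'=\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\Omega$. Let $C$ be the set of effective $n$-cycles of $\Y\times\Y$ which have degree one over both factors and on which $\Omega'^n$ has integral $2^n\int_\Y\Omega^n$. It is open and closed in the Barlet space. The form $\Omega'$ tames every complex $n$-plane, so on these planes $\Omega'^n$ dominates a fixed positive multiple of the volume form of a Hermitian metric. Thus the cycles in $C$ have bounded volume, and $C$ is a compact complex space by Bishop's theorem (cf.\ \cite[\S1]{Lie}).

A cycle of $C$ whose two projections are finite is irreducible and reduced, and it is the graph of an automorphism because a finite bimeromorphic map onto a manifold is an isomorphism. The other cycles form an analytic subset, by semicontinuity of the fibre dimension and the proper mapping theorem. The action of an automorphism on cohomology is locally constant. Hence the group $G$ of automorphisms preserving $[\Omega]$ is a union of connected components of a Zariski open subset of $C$, and it is constructible. The graph of its action is the restriction of the universal cycle, so this graph and that of the multiplication are constructible.

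The centralizer of an element of $G$ is closed and constructible, so it is the trace on $G$ of an analytic subset of $C$. The same then holds for any intersection of centralizers. The centralizer of the centralizer of $\Gamma$ is therefore a constructible abelian group containing $\Gamma$. We take for $H$ its identity component.
\end{proof}

By a theorem of A.~Pillay and T.~Scanlon \cite[Theorem 1.2 and Fact 2.10]{PS}, which extends one of \cite{Fuj}, a connected constructible group is an extension of a compact complex torus by a connected linear algebraic group, all the homomorphisms involved being holomorphic with constructible graphs. For our abelian group this reads
\begin{equation}\label{eq:chev}
1\to L\to H\to \mathbb{T}\to1,\qquad L\cong(\C^*)^a\times\C^b .
\end{equation}

\begin{prop}\label{prop:compact}
Let $V$ act holomorphically on a compact tamed manifold $\Y$. There are a compact real torus $K\subset\Aut(\Y)$ commuting with $V$ and a real linear map $k:V\to\mathrm{Lie}(K)$ such that, for all $\xi\in V$, the field $w(\xi)=\xi-k(\xi)$ vanishes on the support of every $V$-invariant probability measure.
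\end{prop}

\begin{proof}
Apply lemma \ref{lem:H} to the image of $V$, which lies in $H$ since it is divisible. In \eqref{eq:chev} let $A=\R_{>0}^a\times\C^b\subset L$. This is a closed vector subgroup of $H$ with compact quotient, so $H=K\times A$, where $K$ is the maximal compact subgroup. We let $k(\xi)$ and $w(\xi)$ be the two components of $\xi$.

Fix $x\in\Y$. Its stabilizer $H_x$ is constructible. By Chow's theorem $H_x\cap L$ is algebraic, so its identity component is the product of a compact group and a vector subgroup $A_x\subset A$. The image of $H_x$ in $\mathbb{T}$ is a constructible subgroup, hence closed. Therefore $H_x/A_x$ is compact, and the projection of $H_x$ to the vector group $A/A_x$ is trivial. The orbit $Hx$ is constructible and homogeneous, hence locally closed and homeomorphic to $H/H_x$. We obtain a continuous map $Hx\to A/A_x$ which sends $\varphi_{t\xi}(x)$ to the class of $t\,w(\xi)$.

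If $x$ is recurrent for the flow of $\xi$, it follows that $w(\xi)\in\mathrm{Lie}(A_x)$, so $w(\xi)$ vanishes at $x$. By Poincar\'e's theorem the recurrent points are dense in the support of any invariant probability measure.
\end{proof}

For the class $\cC$ we use the following result of J.~Jia and S.~Meng \cite[Theorem 1.1 and Corollary 1.3]{JM}. If $\Y\in\cC$, the group of automorphisms preserving a given big class contains the identity component of $\Aut(\Y)$, has finitely many components, and lifts to a holomorphic action on some modification $\Y'\to\Y$ with $\Y'$ a compact K\"ahler manifold.

\begin{lem}\label{lem:finite}
Let $\N$ be a compact manifold which is K\"ahlerian (resp.\ tamed, resp.\ in $\cC$), $\Lambda$ a lattice and $h:\Lambda\to\Aut(\N)$ a homomorphism. The following are equivalent:
\begin{enumerate}[\bf (a)]
\item $h$ has finite monodromy.
\item $h(\Lambda)$ preserves a K\"ahler class (resp.\ the class of a taming form, resp.\ a big class).
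\item The restriction of $h$ to a subgroup $\Lambda'$ of finite index extends to a smooth action of $\Lambda\otimes\R$ by automorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
Averaging gives (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) is clear. In the K\"ahler and tamed cases (b)$\Rightarrow$(c) follows from lemma \ref{lem:H}, by choosing logarithms in $H$ for a basis of $\Lambda'$. If $\N\in\cC$, the theorem of Jia and Meng lifts $h$ to a K\"ahler modification $\N'$, where it has finite monodromy. So (c) holds on $\N'$, and the action of a connected group of automorphisms descends to $\N$ by Blanchard's lemma \cite{Bla}.
\end{proof}

Suppose that the holonomy of a cross-section satisfies (c). Composing $(q,\hat p)$ with $(x,t)\mapsto(h(-t)x,t)$ we get a diffeomorphism
\begin{equation}\label{eq:prod}
\hX\cong\N\times\R^{2r}\quad\text{under which}\quad\lambda(x,t)=(x,t+\lambda)\ \text{ for }\lambda\in\Lambda'.
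\end{equation}

\section{K\"ahler criteria}

\subsection{Criteria for locally free actions}

We first lift a K\"ahler form from $\N$ to $\X$ by patching potentials, in the spirit of \cite{Bla}. Exchanging the roles of $\Lambda$ and $V$ will then give the converse.

\begin{prop}\label{prop:up}
A twisted suspension $\X$ of a compact K\"ahler manifold $(\N,\kappa)$ is K\"ahlerian if $h(\Lambda)$ preserves $[\kappa]$.
\end{prop}

\begin{proof}
Take $\{u_\lambda\}$ as in lemma \ref{lem:cocycle} and a compactly supported function $\rho\geq0$ on $V$ with $\sum_\lambda\rho(z+\lambda)=1$. Set
$$U(x,z)=\sum_{\lambda\in\Lambda}\rho(z+\lambda)\,u_\lambda(x).$$
The cocycle identity gives $U\circ\lambda=U-u_\lambda$, so the closed $(1,1)$-form $\Psi=q^*\kappa+dd^cU$ descends to $\X$. For $Z\in E_{dz}$ lemma \ref{lem:pos}(b) gives
$$\Psi(Z,JZ)=\sum_\lambda\rho(z+\lambda)\,(h(\lambda)^*\kappa)(q_*Z,Jq_*Z).$$
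This is positive if $Z\neq0$, because $q_*$ is injective on $\ker dz$. By lemma \ref{lem:pos}(a), $\Psi+c\,\Theta_{dz}$ is a K\"ahler form for large $c$.
\end{proof}

\begin{prop}\label{prop:down}
Let $\alpha$ be a flat connection on $\X$. Assume that the smooth manifold $\X$ carries a K\"ahler structure $(J_0,\Omega)$ such that $J_0$ is $V$-invariant and $J_0=J$ on $\ker\alpha$. Then every cross-section $\N$ has a K\"ahler class invariant by the holonomy.
\end{prop}

\begin{proof}
Let $a$ be a real $J_0$-pluriharmonic form. For $\xi\in V$ the functions $a(\xi)$ and $a(J_0\xi)$ are constants $\ell(\xi)$ and $\ell'(\xi)$. The closed forms $a_1=a-\ell\circ\alpha$ and $a_2=a\circ J_0-\ell'\circ\alpha$ vanish on the orbits, and $a_2=a_1\circ J$ on $\ker\alpha$. So $a_2=a_1\circ J$ everywhere and $a=a_1+\ell\circ\alpha$ is $J$-pluriharmonic. Proposition \ref{prop:normal} therefore provides a map $z:\hX\to V$. As $dz-\alpha$ is closed and vanishes on the orbits, we have $dz-\alpha=q^*b$ for an $h$-invariant pluriharmonic form $b$ on $\N$.

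Apply lemma \ref{lem:cocycle} to the action of $V$ on $(\X,J_0,\Omega)$, lift the functions $u_\xi$ to $\hX$ and set $F(x)=u_{-z(x)}(x)$. The cocycle identity gives
\begin{equation}\label{eq:F}
F(\varphi_\xi x)=u_{-z(x)-\xi}(\varphi_\xi x)=F(x)-u_\xi(x).
\end{equation}
We now restrict forms to the leaves of $\ker\alpha$ in $\hX$, where the operators $dd^c$ of $J$ and $J_0$ agree. By \eqref{eq:F} the leafwise form $\Omega+dd^cF$ is $V$-invariant. Since $q$ is a local biholomorphism on each leaf, this form descends to a closed real $(1,1)$-form $\kappa_0$ on $\N$. For $\lambda\in\Lambda$ the function $F\circ\lambda-F$ is $V$-invariant, again by \eqref{eq:F}. So it is a function on $\N$, and $h(\lambda)^*\kappa_0-\kappa_0=dd^c(F\circ\lambda-F)$ is exact.

Let $Z\in\ker\alpha$ be a non-zero vector at $x$ with $q_*Z\in E_b$. Then $Z\in E_{dz}$, and lemma \ref{lem:pos}(b) applied on the leaf through $x$ gives, with $\xi=-z(x)$,
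$$\kappa_0(q_*Z,Jq_*Z)=(\Omega+dd^cu_\xi)(Z,JZ)=(\varphi_\xi^*\Omega)(Z,J_0Z)>0.$$
Hence $\kappa_0+c\,\Theta_b$ is a K\"ahler form for large $c$, and its class is invariant.
\end{proof}

\begin{thm}\label{thm:main}
Let $\X$ be a compact complex manifold with a locally free holomorphic action of $V$. The following conditions are equivalent:
\begin{enumerate}[\bf (i)]
\item $\X$ is K\"ahlerian.
\item There are a flat connection $\alpha$ and a closed real 2-form $\Phi$ on $\X$ whose restriction to $\ker\alpha$ is positive and of type $(1,1)$.
\item The action has a K\"ahler cross-section with finite monodromy.
\item $\X$ is a twisted suspension, with finite monodromy, of a compact K\"ahler manifold.
\end{enumerate}
When they hold, every cross-section is K\"ahlerian and has finite monodromy.
\end{thm}

\begin{proof}
$\mathbf{(i)\Rightarrow(ii)}$ follows from the Carrell--Lieberman theorem, $\mathbf{(iii)\Rightarrow(iv)}$ from proposition \ref{prop:normal}, and $\mathbf{(iv)\Rightarrow(i)}$ from lemma \ref{lem:finite} and proposition \ref{prop:up}.

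$\mathbf{(ii)\Rightarrow(iii)}$: For large $c$ the form $\Phi+c\,\Theta_\alpha$ tames $\X$, so we have $K$ and $k$ as in proposition \ref{prop:compact}. The connected group $K$ preserves the pluriharmonic form $\alpha$. The function $\alpha(k(\xi))$ is constant, and evaluating it on the support of an invariant measure we find $\alpha(k(\xi))=\xi$. Hence $T\X=\ker\alpha\oplus k(V)$.

After averaging we may assume that $\Phi$ is $K$-invariant. Let $e_1,\dots,e_{2r}$ be a real basis of $V$ and write $\alpha=\sum\alpha_je_j$. The operator $\Psi\mapsto\Psi-\alpha_j\wedge i_{k(e_j)}\Psi$ preserves closed $K$-invariant forms and does not change their restriction to $\ker\alpha$. Applying these $2r$ operators in turn to $\Phi$ we obtain a closed $K$-invariant form $\Phi_0$ with $i_{k(\xi)}\Phi_0=0$ for all $\xi$.

Define $J_0=J$ on $\ker\alpha$ and $J_0k(\xi)=k(\ii\xi)$, and set $\Omega=\Phi_0+\Theta_\alpha$. For a leaf $\mathcal L$ of $\ker\alpha$ consider the local diffeomorphism $\mathcal L\times V\to\X$ given by $(x,\xi)\mapsto\exp(k(\xi))\,x$. It pulls $(J_0,\Omega)$ back to the product of $(J,\Phi)_{|\mathcal L}$ with a flat K\"ahler structure on $V$. Thus $(J_0,\Omega)$ is a K\"ahler structure. The action of $V$ preserves $\alpha$, $J$ and the fields $k(\xi)$, so it preserves $J_0$. By proposition \ref{prop:down} and lemma \ref{lem:finite} every cross-section is K\"ahlerian with finite monodromy, and cross-sections exist by \S\ref{sec:cross}.
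\end{proof}

The equivalence of (i) and (iv) can also be extracted from \cite{AMN} together with the criterion for suspensions in \cite[\S3.4]{Man}. The point of (ii) is that $\Phi$ need not be invariant, nor of type $(1,1)$ on $\X$, and that the leaves need not be compact. Condition (iii) involves only the orbit foliation and its transverse holomorphic structure.

\subsection{Manifolds in Fujiki's class}

\begin{thm}\label{thm:fujiki}
Let $\X$ be as in theorem \ref{thm:main}. The following conditions are equivalent:
\begin{enumerate}[\bf (i)]
\item $\X\in\cC$.
\item The action has a cross-section in $\cC$ with finite monodromy.
\item $\X$ is a twisted suspension, with finite monodromy, of a manifold in $\cC$.
\end{enumerate}
When they hold, every cross-section is in $\cC$ and has finite monodromy.
\end{thm}

\begin{proof}
$\mathbf{(i)\Rightarrow(ii)}$: Cross-sections exist by \S\ref{sec:cross}. Let $\N$ be any of them, defined by $p$. By the theorem of Jia and Meng the action lifts to a K\"ahler modification $\sigma:\X'\to\X$. As $\sigma$ is equivariant with connected fibres, the lifted action is locally free and $p\circ\sigma$ defines a cross-section $\N'$. The dense Zariski open set over which $\sigma$ is an isomorphism is $V$-invariant, so $\sigma$ induces a $\Lambda$-equivariant modification $\N'\to\N$. By theorem \ref{thm:main}, $\N'$ is K\"ahlerian with finite monodromy. We conclude because $H^2(\N,\R)$ injects into $H^2(\N',\R)$.

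$\mathbf{(ii)\Rightarrow(iii)}$ is proposition \ref{prop:normal}.

$\mathbf{(iii)\Rightarrow(i)}$: As in lemma \ref{lem:finite}, $h$ lifts with finite monodromy to a K\"ahler modification $\sigma:\N'\to\N$. The twisted suspension $\X'$ of $\N'$ by $(h,\sigma^*\beta)$ is K\"ahlerian, and $\sigma\times\mathrm{id}$ induces a modification $\X'\to\X$.
\end{proof}

\begin{cor}
The suspension of a compact complex manifold $\N$ over a complex torus is in $\cC$ if and only if $\N\in\cC$ and the monodromy is finite. Every $\X\in\cC$ with a locally free action of $V$ has arbitrarily small deformations, within $\cC$, which are suspensions over an $r$-dimensional complex torus.
\end{cor}

\begin{proof}
Only the second statement needs a proof. Approximate a flat connection $\alpha$ in the $C^\infty$ topology by a pluriharmonic $V$-valued form $a$ whose periods are rational in a real basis. Its restriction to the orbits is a constant map $B$ close to the identity. The form $dz=B^{-1}a$ presents $\X$ as a twisted suspension, as in proposition \ref{prop:normal}, and $\beta=-\bar\partial z$ is small on $\X$. Replacing $\beta$ by $t\beta$ gives the complex structures $J_tZ=JZ-2\ii(1-t)\beta(Z)$ for $0\leq t\leq1$. They are all in $\cC$ by the theorem, and the one for $t=0$ is a suspension.
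\end{proof}

\subsection{Nacs with arbitrary flows}

By \cite[Lemma 2.1.2]{Man}, a nacs on a compact manifold $\M$ amounts to a vector field $T$ generating a transversely holomorphic flow together with a 1-form $\omega$ such that $\omega(T)=1$ and $d\omega$ is basic of type $(1,1)$. Its Euler class vanishes if and only if there is a closed 1-form $\eta$ with $\eta(T)=1$. The constructions of \cite[\S2.3]{Man} produce a manifold $\X$ with two commuting vector fields $T_1,T_2$:
\begin{enumerate}[\bf (A)]
\item $\X=\M_1\times\M_2$, with the vector fields of the two nacs.
\item $\X\to\M$ is a principal circle bundle with a connection whose curvature is basic of type $(1,1)$. Here $T_1$ is the horizontal lift of $T$ and $T_2$ is the fundamental field.
\item $\X$ is the quotient of $\M\times\R$ by $(x,s)\sim(f(x),s+1)$, where $f$ is an automorphism of the nacs. Here $T_1=T$ and $T_2=\partial_s$.
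\end{enumerate}
For each $\tau\in\C\setminus\R$ they give a complex structure on $\X$, compatible with the transverse structure of the flows, for which $T_1-\tau T_2$ is a holomorphic field of type $(1,0)$. Thus $V=\R T_1\oplus\R T_2$ is a complex line acting locally freely on $\X$. If $\X\in\cC$, the components of a flat connection are closed real forms $\eta_1,\eta_2$ with $\eta_i(T_j)=\delta_{ij}$, as in \cite[\S3.1]{Man}.

A \emph{cross-section} of $\M$ is a fibre $\N$ of a fibration $\M\to S^1$ whose fibres are connected and transverse to $T$. It is a complex manifold and the first return map $g$ is an automorphism of it. By Tischler's argument cross-sections exist when the Euler class vanishes.

\begin{defn}
The nacs is \emph{of K\"ahler type} (resp.\ \emph{of Fujiki type}) if it has a cross-section $\N$ which is K\"ahlerian (resp.\ in $\cC$) and such that $g^*$ has finite order on $H^2(\N,\R)$.
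\end{defn}

\begin{thm}\label{thm:ABC}
Let $\X$ be obtained from compact manifolds with a nacs by one of the three constructions, with any $\tau$. Then $\X$ is K\"ahlerian if and only if, respectively:
\begin{enumerate}[\bf (A)]
\item $\M_1$ and $\M_2$ are of K\"ahler type.
\item $\M$ is of K\"ahler type and the circle bundle is flat, i.e.\ its real Chern class is zero.
\item $\M$ is of K\"ahler type and $f^*$ has finite order on $H^2(\M,\R)$.
\end{enumerate}
The same conditions with ``Fujiki type'' characterize when $\X\in\cC$.
\end{thm}

\begin{proof}
We write the proof in the K\"ahler case. For the class $\cC$ use big classes and theorem \ref{thm:fujiki} in place of K\"ahler classes and theorem \ref{thm:main}.

(\textbf{A}) On either side of the equivalence each $\M_i$ has a cross-section $\N_i$ (if $\X$ is K\"ahlerian, use $\eta_i$). Then $\N_1\times\N_2$ is a cross-section of $\X$, with holonomy generated by $g_1\times\mathrm{id}$ and $\mathrm{id}\times g_2$. It has an invariant K\"ahler class if and only if both factors do, and we conclude by lemma \ref{lem:finite} and theorem \ref{thm:main}.

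Taking $\M_2=S^1$ we get two facts about a nacs of K\"ahler type. First, all its cross-sections have the property in the definition. Second, $\M\times S^1$ with $\tau=\ii$, that is $JT=\partial_s$, satisfies the $\partial\bar\partial$-lemma, so $d\omega=dd^cu$ for some function $u$. If an automorphism $\phi$ of $\M\times S^1$ preserves $\omega$, then $u\circ\phi-u$ is constant, and it is zero since $u\circ\phi$ and $u$ have the same maximum. Hence $u$ is a basic function on $\M$, and
\begin{equation}\label{eq:eta}
\eta_0=\omega-d^cu
\end{equation}
is a closed form on $\M$ with $\eta_0(T)=1$, invariant by all the automorphisms of the nacs.

(\textbf{B}) If $\X$ is K\"ahlerian then $\eta_2$ is a closed connection form, so we may assume that the bundle is flat. Its Chern class is then torsion, and the quotient $\X'$ of $\X$ by some finite subgroup of the circle is the trivial bundle $\M\times S^1$. As $\X\to\X'$ is a finite holomorphic covering, $\X$ is K\"ahlerian if and only if $\X'$ is. The orbit foliation of $\X'$ and its transverse structure are those of the product $\M\times S^1$, so the argument of case (\textbf{A}) applies.

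(\textbf{C}) On either side of the equivalence $\X$ carries a closed 1-form with value $1$ on $T$, namely $\eta_1$ or the form induced by \eqref{eq:eta}. Approximate it by a closed form $\eta$ with rational periods and $\eta(T)>0$. Then $(\eta,ds)$ defines a cross-section $\N$ of $\X$. The second coordinate maps its lattice $\Lambda$ onto $\Z$, with kernel $\Lambda_1\cong\Z$. The fibration $p$ restricts to a fibration of $\M=\{s=0\}$ over $\R/\Lambda_1$. So $\N$ is also a cross-section of $\M$, and $g$ generates $h(\Lambda_1)$. Moreover $\hX/\Lambda_1=\M\times\R$, and an element of $\Lambda$ with second coordinate $m$ acts on its cohomology as $f^m$.

If $\X$ is K\"ahlerian then $\N$ is K\"ahlerian with finite monodromy, so $\M$ is of K\"ahler type. By \eqref{eq:prod}, a subgroup $\Lambda'$ of finite index acts on $\hX/(\Lambda_1\cap\Lambda')$ by maps homotopic to the identity. This space is a finite covering of $\M\times\R$, so its real cohomology contains that of $\M$. Hence $f^*$ has finite order.

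Conversely, if $\M$ is of K\"ahler type then $\N$ has a K\"ahler class in $H^2(\N,\R)^{\Lambda_1}$. By the Wang sequence the $\Lambda$-equivariant map
$$H^2(\M\times\R,\R)\to H^2(\hX,\R)^{\Lambda_1}=H^2(\N,\R)^{\Lambda_1}$$
is onto. If $f^*$ has finite order on $H^2(\M,\R)$, that K\"ahler class thus has a finite $\Lambda$-orbit. Its average is an invariant K\"ahler class, so $\X$ is K\"ahlerian.
\end{proof}

The nacs of K\"ahler type can be recognized by differential forms, and they can be listed.

\begin{thm}\label{thm:nacs}
For a compact manifold $\M$ with a nacs the following conditions are equivalent:
\begin{enumerate}[\bf (i)]
\item The nacs is of K\"ahler type.
\item There are a closed 1-form $\eta$ with $\eta(T)=1$ and a closed 2-form $\Phi$ whose restriction to $\ker\eta$ is positive and of type $(1,1)$ for the transverse complex structure.
\item $\M$ is the quotient of $\N\times\R$ by $(x,t+\ell)\sim(g(x),t)$, with
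$$T=\partial_t,\qquad\omega=dt+\RE\theta+d^cu.$$
Here $\ell>0$, $\N$ is a compact K\"ahler manifold, $g\in\Aut(\N)$ preserves a K\"ahler class, and the holomorphic 1-form $\theta$ and the real function $u$ on $\N$ are $g$-invariant.
\end{enumerate}
\end{thm}

\begin{proof}
$\mathbf{(i)\Rightarrow(ii)}$: Let $\Omega$ be a K\"ahler form on $\M\times S^1$, with $\tau=\ii$. In the notation of \eqref{eq:eta}, the form $\alpha=\omega+\ii\,ds+2\ii\,\partial u=\eta_0+\ii\,d(s+u)$ is a flat connection. The differential of $j(x)=(x,-u(x))$ maps $\ker\eta_0$ isomorphically and complex linearly onto $\ker\alpha$. Take $\eta=\eta_0$ and $\Phi=j^*\Omega$.

$\mathbf{(ii)\Rightarrow(i)}$: The pair $(T,\eta)$ is another nacs with the same transversely holomorphic flow. On its product with $S^1$, the forms $\eta+\ii\,ds$ and $\Phi$ satisfy theorem \ref{thm:main}(ii). So this nacs is of K\"ahler type by theorem \ref{thm:ABC}, and that property depends only on the flow.

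$\mathbf{(i)\Rightarrow(iii)}$: Let $p:\M\to S^1$ define a cross-section and let $a=dp+dF$ be pluriharmonic on $\M\times S^1$. The functions $a(\partial_s)$ and $a(T)$ are constant. Evaluating them at a maximum of $F$ we get $a(\partial_s)=0$ and $a(T)>0$. Hence $F$ is a function on $\M$, and $p+F$ defines a cross-section $\N$ with constant return time. This presents $\M$ as stated, with $dt=a/a(T)$. The form $\eta_0-dt$ is pluriharmonic and basic, so it equals $\RE\theta$ for an invariant holomorphic form $\theta$ on $\N$. Now use \eqref{eq:eta}.

$\mathbf{(iii)\Rightarrow(i)}$ follows from lemma \ref{lem:finite}.
\end{proof}

If the flow is isometric we can average $\Phi$ over its closure and subtract $\eta\wedge i_T\Phi$. Condition (ii) then says that the Euler class vanishes and the flow is transversely K\"ahlerian, which is the condition in \cite[\S3.2]{Man}. In that setting (iii) is close to H.~Li's description of co-K\"ahler manifolds as mapping tori \cite{HLi}.

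\begin{exam}
In (iii) take $\N=\pp^1\times E$ with $E$ an elliptic curve, $g(x,y)=(2x,y)$, $\theta=0$ and $u$ a non-constant even function on $E$. Let $f(x,y,t)=(x,-y,t)$. The suspension by $f$ is K\"ahlerian. However the flow is not isometric, the CR-structure is not Levi-flat and $f^*\neq\mathrm{id}$ on $H^1(\M,\C)$, so the three hypotheses of \cite[Theorem 3.3.2]{Man} all fail.
\end{exam}

\begin{exam}
In (ii) one cannot replace $\ker\eta$ by the CR-distribution $\ker\omega$. The quotient of $\pp^2\times\C$ by $(x,z)\mapsto(x,z+1)$ and $(x,z)\mapsto(2x,z+\ii)$ is K\"ahlerian, where $x$ is the coordinate of an affine chart $\C^2$. It contains the compact real hypersurface $\M=\{x\in\C^2\setminus\{0\},\ \IM z=\log_2|x|\}$, on which the real translations in $z$ define a nacs. Its Euler class vanishes, and a K\"ahler form restricts to a closed form which is positive and of type $(1,1)$ on $\ker\omega$. But $\M$ has a Hopf surface as a cross-section, so it is not of K\"ahler type.
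\end{exam}

\subsection{Tamed manifolds}

On a tamed manifold Hodge theory is not available to produce a flat connection. We construct a cross-section from the taming form instead.

\begin{thm}\label{thm:tamed}
Let $\X$ be a compact tamed complex manifold with a locally free holomorphic action of $V$. Then the action has a tamed cross-section $\N$ with finite monodromy. A finite covering of $\X$ is diffeomorphic to $\N\times(S^1)^{2r}$, and $\X$ is K\"ahlerian if and only if $\N$ is.
\end{thm}

\begin{proof}
Take $K$, $k$ and $w$ as in proposition \ref{prop:compact}, and a $K$-invariant taming form $\Omega$. Let $\Omega_R$ be the average of $\varphi_\zeta^*\Omega$ over the ball $\{|\zeta|\leq R\}\subset V$. It is again a $K$-invariant taming form, and we set $|Z|_R^2=\Omega_R(Z,JZ)$. By compactness and the Cauchy--Schwarz inequality there is a constant $c$, independent of $R$, such that
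$$|\Omega_R(Z,Z')|\leq c\,|Z|_R\,|Z'|_R .$$
The fields $\xi$ and $w(\xi)$ are $V$-invariant. Therefore $|\xi|_R$ is bounded below, uniformly in $R$, for $\xi$ in the unit sphere of $V$. For the same reason $|w(\xi)|_R^2$ is the average, over a ball in the orbit, of the function $\Omega(w(\xi),Jw(\xi))$. This average tends to $0$ uniformly on $\X$ as $R\to\infty$. Otherwise a weak limit of the averaging measures would be a $V$-invariant probability measure giving that function a positive integral, contrary to proposition \ref{prop:compact}. We can thus fix $R$ so that
$$|w(\xi)|_R\leq\delta\,|\xi|_R\quad\text{on $\X$ for all }\xi\in V,\qquad\text{where } c(2c+1)\delta\leq\tfrac12 .$$

The forms $i_{k(\xi)}\Omega_R$ are closed. They are the components of a closed form $\gamma$ with values in the real dual of $V$. For $Z\in\ker\gamma$ and $\xi\in V$ we have
\begin{equation}\label{eq:orth}
|\Omega_R(Z,\xi)|=|\Omega_R(Z,w(\xi))|\leq c\delta\,|Z|_R\,|\xi|_R .
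\end{equation}
If $\xi\in\ker\gamma$ at some point then $|\xi|_R^2=\Omega_R(\xi,\ii\xi)\leq c\delta|\xi|_R^2$ there, so $\xi=0$. Hence $\gamma$ is invertible on the tangent spaces to the orbits.

The transverse complex structure sends $Z\in\ker\gamma$ to the unique vector $Z'=JZ+\xi$, with $\xi\in V$, which lies in $\ker\gamma$. By \eqref{eq:orth},
$$|\xi|_R^2=\Omega_R(Z',\ii\xi)-\Omega_R(JZ,\ii\xi)\leq c\delta\,(|Z|_R+|\xi|_R)\,|\xi|_R+c\,|Z|_R\,|\xi|_R .$$
As $c\delta\leq\frac12$ this gives $|\xi|_R\leq(2c+1)|Z|_R$. Using \eqref{eq:orth} once more,
$$\Omega_R(Z,Z')=|Z|_R^2+\Omega_R(Z,\xi)\geq\tfrac12|Z|_R^2 .$$
So the restriction of $\Omega_R$ to $\ker\gamma$ tames the transverse complex structure. This is an open condition on the distribution. Therefore $\Omega_R$ restricts to a taming form on any cross-section $\N$ with $dp$ close enough to $\gamma$. The class of this form is invariant by the holonomy, since it comes from $\X$. The remaining statements follow from lemma \ref{lem:finite}, \eqref{eq:prod} and theorem \ref{thm:main}.
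\end{proof}

\begin{cor}\label{cor:ST}
A compact tamed complex manifold of dimension at most $r+2$ with a locally free holomorphic $\C^r$-action is K\"ahlerian.
\end{cor}

Indeed, compact tamed manifolds of dimension at most two are K\"ahlerian \cite{LZ,ST}. The theorem, together with the products $\N\times(\C^r/\Lambda)$, shows that the same statement in dimension $r+m$ is equivalent to the full Streets--Tian conjecture in dimension $m$, which we do not prove for $m\geq3$. In dimension three the vector field may have zeros.

\begin{cor}
A compact tamed complex threefold $\X$ with a non-zero holomorphic vector field is K\"ahlerian.
\end{cor}

\begin{proof}
Let $H$ and $L$ be the groups associated by lemma \ref{lem:H} and \eqref{eq:chev} to the complex flow of the field. If $L$ is trivial, the identity component of a stabilizer is a compact connected complex group. It acts trivially on all jets at its fixed point, so it is trivial. Then the field has no zeros and corollary \ref{cor:ST} applies.

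Otherwise $L$ contains an algebraic subgroup $\C$ or $\C^*$. Its action has constructible graph, so it extends to a meromorphic map from $\pp^1\times\X$ to $\X$. Sending a general point to the closure of its orbit defines a meromorphic map from $\X$ onto a compact surface in the space of 1-cycles. Resolving it we get a holomorphic map $\pi:\X'\to S$ onto a smooth compact surface, with general fibre $\pp^1$, where $\X'$ is obtained from $\X$ by blow-ups with smooth centres. As in the K\"ahler case, adding to the pull-back of a taming form a small multiple of a relatively positive closed $(1,1)$-form shows that each blow-up is tamed. Let $\Omega'$ tame $\X'$.

If $S$ were not K\"ahlerian it would carry a non-zero exact positive $(1,1)$-current \cite{Lam}. Its pull-back by $\pi$, defined by local potentials, would again be non-zero, exact and positive. Its value on $\Omega'^2$ would then be both zero and positive. So $S$ is K\"ahlerian. The relative anticanonical map sends $\X'$ bimeromorphically onto a subvariety of $\pp(\pi_*K_{\X'}^{-1})$, which is projective over $S$. Hence $\X\in\cC$. Finally, the $(1,1)$-part of a taming form is a $\partial\bar\partial$-closed Hermitian metric, and by a theorem of I.~Chiose \cite{Chi} a manifold in $\cC$ with such a metric is K\"ahlerian.
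\end{proof}

\end{document}
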